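\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\eps}{\epsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ccon}{\stackrel{\mathcal{C}}{\rightarrow}}

\title{Hinged plates with oscillating boundaries. A short proof of the trichotomy via a trace inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
{\bf Abstract:} We give a short proof of the theorem of Arrieta and Lamberti on the biharmonic operator with intermediate boundary conditions, when a flat part of the boundary is replaced by a periodic graph of period $\eps$ and amplitude $\eps^\alpha$. The limit problem is hinged for $\alpha>3/2$, is clamped for $\alpha<3/2$, and contains a strange term for $\alpha=3/2$. We obtain the three cases from one lower bound and one upper bound for the energy. The lower bound follows from Taylor's formula and a sharp trace inequality, the upper bound from a change of variables. No unfolding or two-scale compactness is needed, and the strange term is found explicitly in terms of the Fourier coefficients of the profile.

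\vspace{11pt}

\noindent
{\bf Keywords:} biharmonic operator, intermediate boundary conditions, oscillating boundaries, strange term, trace inequality

\vspace{6pt}
\noindent
{\bf Mathematics Subject Classification:} 35J40, 35B27, 35P15, 49J45

\section{Introduction}

This note concerns the effect of a domain perturbation on the operator $\Delta^2+I$ with the intermediate boundary conditions $u=\partial^2u/\partial\nu^2=0$, which in two dimensions describe a hinged plate. It has been known since the work of Babu\v{s}ka \cite{Bab} that these conditions can be lost in the limit; see also Maz'ya and Nazarov \cite{MazNaz}. Arrieta and Lamberti \cite{ALnote,AL} determined what happens when a flat face $W$ of the boundary is replaced by the graph of $\eps^\alpha b(\bar x/\eps)$, with $b$ periodic and non-constant. The conditions survive if $\alpha>3/2$, turn into Dirichlet conditions on $W$ if $\alpha<3/2$, and acquire an additional term if $\alpha=3/2$. Related results were later proved for triharmonic and polyharmonic operators \cite{AFL,FL,Fer} and for fourth order Steklov problems \cite{FeLa,FLsteklov}.

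The proof in \cite{AL} uses a different argument in each case. The first case comes from a general stability criterion. The second also requires a lemma of Casado-D\'iaz, Luna-Laynez and Su\'arez-Grau \cite{CLS} on fluids near rough walls. The third is treated by the unfolding method \cite{CDG}: one extracts a two-scale limit, proves that it is periodic, finds its boundary values, and derives a macroscopic and a microscopic equation. The polyharmonic version in \cite{FL} keeps the division into three arguments.

Our aim is to prove the whole trichotomy, \cite[Theorem 7.3]{AL}, by comparing energies. The idea is the following. A function $u_\eps$ of bounded energy which vanishes on the oscillating graph has, by Taylor's formula, the trace
$$
u_\eps(\bar x,0)\approx-\eps^\alpha\, b(\bar x/\eps)\,\frac{\partial u_\eps}{\partial x_N}(\bar x,0)
$$
on the flat face. The Hessian controls $3/2$ derivatives of the trace, and the best constant in the corresponding inequality is found by completing a square. Hence these oscillations cost an energy of at least
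$$
\eps^{2\alpha-3}\,\gamma\int_W\Big|\frac{\partial u}{\partial x_N}\Big|^2d\bar x,\qquad
\gamma=\frac32\sum_{k\in\bZ^{N-1}}|2\pi k|^3|b_k|^2,
$$
to leading order, where $u$ is the limit of $u_\eps$ and $b_k$ are the Fourier coefficients of $b$. For $\alpha<3/2$ this forces the Dirichlet condition. For $\alpha\ge 3/2$ a change of variables shows that no more energy is needed. We never have to pass to the limit in a differential equation.

The tools are classical. Matching lower and upper bounds is the method of $\Gamma$-convergence \cite{DM}, which was applied to rough walls in fluid mechanics in \cite{BFN}. The Fourier approach to trace inequalities can be found in \cite{LM}. Evaluating a Fourier transform at the frequencies $k/\eps+\eta$ is the idea of the two-scale Fourier transform of Wellander \cite{Wel}. The use of a vertical deformation of the domain is taken from \cite{AL}; we replace the cubic profile used there by an almost optimal one. To our knowledge, the theorem has not been proved in this way before. No result of the papers on oscillating boundaries quoted above is used.

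Section \ref{preliminaries} fixes the notation. Section \ref{stability} reduces the convergence of the operators to two inequalities. The theorem is stated in Section \ref{trichotomy} and proved in Section \ref{estimates}.

\section{Preliminaries and notation}
\label{preliminaries}

\subsection{Domains and operators}

Let $N\ge2$, $x=(\bar x,x_N)\in\bR^{N-1}\times\bR$, $\partial_N=\partial/\partial x_N$ and $Y=(-\frac12,\frac12)^{N-1}$. We fix a bounded open set $W\subset\bR^{N-1}$, a number $\alpha>0$ and a $Y$-periodic function $b\ge0$ of class $C^2$. For $0<\eps<1$ we put $g_\eps(\bar x)=\eps^\alpha b(\bar x/\eps)$ and
$$
\Omega=W\times(-1,0),\qquad \Omega_\eps=\{x:\ \bar x\in W,\ -1<x_N<g_\eps(\bar x)\}\supset\Omega .
$$
This includes the setting of \cite[Section 7]{AL}. We identify $W$ with $W\times\{0\}$. Limits are taken as $\eps\to0$, possibly along a sequence, and $C$ denotes constants independent of $\eps$.

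For a bounded open set $G\subset\bR^N$ let
$$
\cV(G)=W^{2,2}(G)\cap W^{1,2}_0(G),\qquad Q_G(u)=\int_G\big(|D^2u|^2+u^2\big)\,dx,
$$
where $|D^2u|$ is the Frobenius norm of the Hessian. For $u\in\cV(G)$ we have
\begin{equation}\label{gradient}
\int_G|\nabla u|^2dx=-\int_Gu\,\Delta u\,dx\le\sqrt N\,Q_G(u).
\end{equation}
Thus $Q_G$ is a closed form on $\cV(G)$. The associated selfadjoint operator $H_{G,I}$ is $\Delta^2+I$ with intermediate boundary conditions, and its inverse is compact.

If $u\in W^{2,2}(\Omega)$, then $t\mapsto u(\cdot,t)$ and $t\mapsto\partial_Nu(\cdot,t)$ lie in $W^{1,2}(-1,0;L^2(W))$, so they are continuous from $[-1,0]$ to $L^2(W)$. We write $\partial_\nu u=\partial_Nu(\cdot,0)$ for the outer normal derivative on $W$. For $\mu\in[0,\infty]$ we set
$$
F_\mu(u)=Q_\Omega(u)+\mu\int_W|\partial_\nu u|^2d\bar x,\qquad u\in\cV(\Omega),
$$
with the convention $\infty\cdot0=0$. Restricted to the subspace where it is finite, $F_\mu$ is a closed form, and we call $H_\mu$ the associated operator. It acts as $\Delta^2+I$, with intermediate conditions on $\partial\Omega\setminus W$. Clearly $H_0=H_{\Omega,I}$, while $H_\infty$ is the operator $H_{\Omega,D}$ of \cite{AL}, with the Dirichlet conditions $u=\partial_\nu u=0$ on $W$. For finite $\mu$ the conditions on $W$ are
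\begin{equation}\label{robin}
u=0,\qquad \Delta u+\mu\,\partial_\nu u=0 .
\end{equation}
Indeed, integrating $D^2u:D^2\varphi$ by parts leaves on $W$ the term $\partial_N^2u\,\partial_\nu\varphi$, and there $\partial_N^2u=\Delta u$.

We shall use the averaging property of periodic functions \cite[Theorem 2.6]{CD}: if $p$ is bounded, measurable and $Y$-periodic, and $w\in L^1(W)$, then
\begin{equation}\label{average}
\int_Wp(\bar x/\eps)\,w(\bar x)\,d\bar x\to\int_Yp\,d\bar y\int_Ww\,d\bar x .
\end{equation}

\subsection{Compact convergence}

We regard $L^2(\Omega)$ and $L^2(\Omega_\eps)$ as subspaces of $L^2(\bR^N)$ through extension by zero, and denote the scalar product by $(\cdot,\cdot)$. Since $\Omega\subset\Omega_\eps$, the $\mathcal E$-compact convergence used in \cite{AL}, which goes back to Stummel and Vainikko (see \cite{Vai}), takes the following form.

\begin{defn}\label{compact}
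Let $B_\eps$ and $B$ be compact operators in $L^2(\Omega_\eps)$ and $L^2(\Omega)$ respectively. We write $B_\eps\Ccon B$ if the following hold for $f_\eps\in L^2(\Omega_\eps)$.
\begin{itemize}
\item[a)] If $f_\eps\to f\in L^2(\Omega)$ in $L^2(\bR^N)$, then $B_\eps f_\eps\to Bf$ in $L^2(\bR^N)$.
\item[b)] If $f_\eps$ is bounded in $L^2(\bR^N)$, then a subsequence of $B_\eps f_\eps$ converges in $L^2(\bR^N)$ to an element of $L^2(\Omega)$.
\end{itemize}
\end{defn}

For the inverses of the operators above, this convergence implies that of the eigenvalues and of the spectral projections; see \cite[Section 2.2]{AL}.

\section{A stability criterion}
\label{stability}

This section is the standard argument for the convergence of minimizers. We say that $u_\eps\in\cV(\Omega_\eps)$ \emph{converges with bounded energy} to $u\in\cV(\Omega)$ if
$$
\sup_\eps Q_{\Omega_\eps}(u_\eps)<\infty,\qquad u_\eps\to u\ \hbox{ in }L^2(\bR^N),\qquad u_\eps|_\Omega\rightharpoonup u\ \hbox{ in }W^{2,2}(\Omega).
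$$

\begin{lem}\label{compactness}
Every sequence $u_\eps\in\cV(\Omega_\eps)$ with $\sup_\eps Q_{\Omega_\eps}(u_\eps)<\infty$ has a subsequence which converges with bounded energy to some $u\in\cV(\Omega)$.
\end{lem}

{\bf Proof.} By (\ref{gradient}) and Rellich's theorem, a subsequence converges to a function $u$ weakly in $W^{1,2}(\bR^N)$ and strongly in $L^2(\bR^N)$, and the restrictions to $\Omega$ converge weakly in $W^{2,2}(\Omega)$. For each $\delta>0$ the closed subspace $W^{1,2}_0(W\times(-1,\delta))$ contains $u_\eps$ for small $\eps$, so it contains $u$. Hence the functions $u(\bar x,x_N+\delta(1+x_N))$ belong to $W^{1,2}_0(\Omega)$. They tend to $u$ in $W^{1,2}(\bR^N)$ as $\delta\to0$, so $u\in W^{1,2}_0(\Omega)$. \hfill$\Box$

\begin{prop}\label{criterion}
Let $\mu\in[0,\infty]$ satisfy the following two conditions.
\begin{itemize}
\item[{\bf (L)}] If a sequence $u_\eps$ converges to $u$ with bounded energy, then $F_\mu(u)\le\liminf Q_{\Omega_\eps}(u_\eps)$.
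\item[{\bf (U)}] If $\varphi\in\cV(\Omega)$, $F_\mu(\varphi)<\infty$ and $\delta>0$, then there are $\varphi_\eps\in\cV(\Omega_\eps)$ such that $\varphi_\eps\to\varphi$ in $L^2(\bR^N)$ and $\limsup Q_{\Omega_\eps}(\varphi_\eps)\le F_\mu(\varphi)+\delta$.
\end{itemize}
Then $H_{\Omega_\eps,I}^{-1}\Ccon H_\mu^{-1}$.
\end{prop}

{\bf Proof.} Let $f_\eps\in L^2(\Omega_\eps)$ converge weakly in $L^2(\bR^N)$ to $f$ along a sequence. Then $f\in L^2(\Omega)$, because $|\Omega_\eps\setminus\Omega|\to0$. Both parts of Definition \ref{compact} follow if we show that $u_\eps=H_{\Omega_\eps,I}^{-1}f_\eps$ converges strongly to $H_\mu^{-1}f$.

The function $u_\eps$ minimizes $Q_{\Omega_\eps}(v)-2(f_\eps,v)$ over $v\in\cV(\Omega_\eps)$, and $Q_{\Omega_\eps}(u_\eps)=(f_\eps,u_\eps)\le\|f_\eps\|^2_{L^2}$. By Lemma \ref{compactness}, every subsequence has a further subsequence converging with bounded energy to some $u$. Along it, for $\varphi$, $\delta$ and $\varphi_\eps$ as in (U),
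\begin{align*}
F_\mu(u)-2(f,u)&\le\liminf\big[Q_{\Omega_\eps}(u_\eps)-2(f_\eps,u_\eps)\big]\\
&\le\limsup\big[Q_{\Omega_\eps}(\varphi_\eps)-2(f_\eps,\varphi_\eps)\big]\le F_\mu(\varphi)-2(f,\varphi)+\delta .
\end{align*}
So $u$ is the unique minimizer of $F_\mu-2(f,\cdot)$, which is $H_\mu^{-1}f$. \hfill$\Box$

\section{The trichotomy for the biharmonic operator}
\label{trichotomy}

Let $e_k(\bar y)=e^{2\pi ik\cdot\bar y}$ and $b_k=\int_Yb\,e_{-k}\,d\bar y$ for $k\in\bZ^{N-1}$, and set
\begin{equation}\label{gamma}
\gamma=\frac32\sum_{k\in\bZ^{N-1}}|2\pi k|^3|b_k|^2 .
\end{equation}
Since $b\in C^2$, we have $\sum_k|k|^4|b_k|^2<\infty$. So $\gamma$ is finite, and it is positive exactly when $b$ is non-constant.

The \emph{microscopic problem} asks for a function $V$, $Y$-periodic in $\bar y$ and with $D^2V\in L^2(Y\times(-\infty,0))$, such that
\begin{equation}\label{cell}
\Delta^2V=0\ \hbox{ for }y_N<0,\qquad V(\cdot,0)=b,\qquad \partial_N^2V(\cdot,0)=0 .
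\end{equation}
The boundary values are limits in $L^2(Y)$ as $y_N\to0^-$.

\begin{thm}[Arrieta and Lamberti]\label{main}
The following statements hold.
\begin{itemize}
\item[i)] If $\alpha>3/2$, then $H_{\Omega_\eps,I}^{-1}\Ccon H_{\Omega,I}^{-1}$.
\item[ii)] If $0<\alpha<3/2$ and $b$ is non-constant, then $H_{\Omega_\eps,I}^{-1}\Ccon H_{\Omega,D}^{-1}$.
\item[iii)] If $\alpha=3/2$, then $H_{\Omega_\eps,I}^{-1}\Ccon H_\gamma^{-1}$, so that the limiting conditions on $W$ are $u=0$ and $\Delta u+\gamma\,\partial_\nu u=0$. Moreover, problem (\ref{cell}) has a solution $V$, unique up to the addition of a multiple of $y_N$, and
\begin{equation}\label{gammaV}
\gamma=\int_{Y\times(-\infty,0)}|D^2V|^2dy=-\int_Yb\,\partial_N(\Delta_{\bar y}V+\Delta V)(\bar y,0)\,d\bar y .
\end{equation}
\end{itemize}
\end{thm}

The last integral is understood as the limit of the integrals at height $y_N\to0^-$. If $b\in C^3$, formula (\ref{series}) below shows that the third derivatives of $V$ have boundary values in $L^2(Y)$, so that it is an ordinary integral.

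\begin{rem}
In the arXiv version of \cite{AL}, the condition in iii) is printed as $\Delta u-\gamma\,\partial u/\partial\nu=0$. For the outer normal the sign must be the one given here, as it is in the later paper \cite{FL}: by lower semicontinuity the limiting energy is at least $Q_\Omega$, so the coefficient in (\ref{robin}) cannot be negative. The discrepancy comes from the boundary values of the two-scale limit in \cite[Section 8.4]{AL}. They lack the minus sign of the identity $\nabla_{\bar x}u_\eps=-\partial_Nu_\eps\nabla g_\eps$, which holds on the graph of $g_\eps$.
\end{rem}

\section{Energy estimates (proof of Theorem \ref{main})}
\label{estimates}

Throughout this section $\theta\in C^\infty(\bR)$ is a fixed function with $0\le\theta\le1$, $\theta(0)=1$ and $\theta=0$ on $(-\infty,-\frac12]$.

\subsection{A one-dimensional inequality and the microscopic problem}

For $\xi\in\bR^{N-1}$ we write $\kappa=2\pi|\xi|$ and
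$$
E_\xi(f)=\int_{-\infty}^0\big(|f''|^2+2\kappa^2|f'|^2+\kappa^4|f|^2\big)\,dt,\qquad
\omega_\xi(t)=\Big(1-\frac{\kappa t}2\Big)e^{\kappa t}.
$$
Let $z\in W^{2,2}(\bR^N_-)$, where $\bR^N_-=\{x_N<0\}$, and let $\hat z(\xi,t)=\int z(\bar x,t)e^{-2\pi i\xi\cdot\bar x}d\bar x$. Let $U$ be $Y$-periodic in $\bar y$, with Fourier coefficients $U_k(y_N)$. The identities of Plancherel and Parseval give
\begin{equation}\label{parseval}
\int_{\bR^N_-}|D^2z|^2dx=\int_{\bR^{N-1}}E_\xi(\hat z(\xi,\cdot))\,d\xi,\qquad
\int_{Y\times(-\infty,0)}|D^2U|^2dy=\sum_kE_k(U_k).
\end{equation}

\begin{lem}\label{square}
For every $\xi$ and every complex-valued $f\in W^{2,2}(-\infty,0)$ we have $E_\xi(f)\ge\frac32\kappa^3|f(0)|^2$. Moreover, $E_\xi(\omega_\xi)=\frac32\kappa^3$.
\end{lem}

{\bf Proof.} We may assume that $\kappa>0$ and that $f$ is real. Integrating the identity
$$
(f'')^2+2\kappa^2(f')^2+\kappa^4f^2=(f''-2\kappa f'+\kappa^2f)^2+2\kappa\big((f')^2-\kappa ff'+\kappa^2f^2\big)',
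$$
we get
$$
E_\xi(f)=\int_{-\infty}^0(f''-2\kappa f'+\kappa^2f)^2dt+2\kappa\Big(f'(0)-\frac\kappa2f(0)\Big)^2+\frac32\kappa^3f(0)^2 .
$$
The first two terms are non-negative, and both vanish for $f=\omega_\xi$. \hfill$\Box$\\

The next lemma only serves to identify (\ref{gamma}) with the constant of \cite{AL}.

\begin{lem}\label{celllemma}
The solutions of (\ref{cell}) are the functions
\begin{equation}\label{series}
V(y)=ay_N+\sum_kb_k\,\omega_k(y_N)\,e_k(\bar y),\qquad a\in\bR,
\end{equation}
and they satisfy (\ref{gammaV}).
\end{lem}

{\bf Proof.} The Fourier coefficients of a solution satisfy $(d^2/dt^2-\kappa^2)^2V_k=0$ with $\kappa=2\pi|k|$, and $E_k(V_k)<\infty$. Hence $V_k=(A+Bt)e^{\kappa t}$, also for $k=0$. The conditions $V_k(0)=b_k$ and $V_k''(0)=0$ give $A=b_k$ and, if $k\neq0$, $B=-\kappa b_k/2$. This is (\ref{series}).

Conversely, (\ref{series}) is biharmonic for $y_N<0$. It attains the boundary values by dominated convergence, because $\sum_k|k|^4|b_k|^2<\infty$. Its energy is $\gamma$ by (\ref{parseval}) and Lemma \ref{square}. Finally, for $t<0$,
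$$
-\int_Yb\,\partial_N(\Delta_{\bar y}V+\Delta V)(\bar y,t)\,d\bar y
=\sum_k|b_k|^2(2\kappa^2\omega_k'-\omega_k''')(t)=\sum_k\kappa^3|b_k|^2\,\frac{3-\kappa t}2\,e^{\kappa t},
$$
which tends to $\gamma$ as $t\to0^-$. \hfill$\Box$\\

For the upper bound we need a truncated version of $V$.

\begin{lem}\label{trial}
For every $\delta>0$ there are $R\ge1$ and a real function $U\in C^2(\overline{\bR^N_-})$, $Y$-periodic in $\bar y$, such that $U(\cdot,0)=b$, $U=0$ for $y_N\le-R$, and
$$
\gamma_U:=\int_{Y\times(-\infty,0)}|D^2U|^2dy\le\gamma+\delta .
$$
\end{lem}

{\bf Proof.} For $n,R\ge1$ let
$$
U(y)=\theta(y_N/R)\sum_{|k|\le n}b_k\,\omega_k(y_N)\,e_k(\bar y)+\theta(y_N)\Big(b(\bar y)-\sum_{|k|\le n}b_k\,e_k(\bar y)\Big).
$$
Only the bound on $\gamma_U$ needs checking. By (\ref{parseval}),
$$
\gamma_U=\sum_{|k|\le n}|b_k|^2E_k\big(\theta(\cdot/R)\,\omega_k\big)+\sum_{|k|>n}|b_k|^2E_k(\theta).
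$$
Since $E_k(\theta)\le C|k|^4$ for $k\ne0$, we can fix $n$ so that the second sum is at most $\delta/2$. As $R\to\infty$ we have $E_k(\theta(\cdot/R)\omega_k)\to E_k(\omega_k)$: for $k\neq0$ because $\omega_k\in W^{2,2}(-\infty,0)$, and for $k=0$ because $E_0(\theta(\cdot/R))=R^{-3}E_0(\theta)$. By Lemma \ref{square}, the first sum is at most $\gamma+\delta/2$ for large $R$. \hfill$\Box$

\subsection{The lower bound}

\begin{lem}\label{lower}
Let $0<\alpha\le3/2$. If a sequence $u_\eps$ converges to $u$ with bounded energy, then
\begin{equation}\label{lowerbound}
\liminf\ \eps^{3-2\alpha}\int_\Omega|D^2(u_\eps-u)|^2dx\ \ge\ \gamma\int_W|\partial_\nu u|^2d\bar x .
\end{equation}
\end{lem}

{\bf Proof.} {\it Step 1: localization.} Fix $\zeta\in C_c^\infty(W)$ with $0\le\zeta\le1$, and a smooth open set $W'$ with ${\rm supp}\,\zeta\subset W'\Subset W$. By the compactness of the Sobolev embedding and of the trace operator, $u_\eps\to u$ in $W^{1,2}(W'\times(-1,0))$ and $\partial_\nu u_\eps\to\partial_\nu u$ in $L^2(W')$. Define $z_\eps=\zeta(\bar x)\theta(x_N)(u_\eps-u)$ in $\Omega$ and $z_\eps=0$ in $\bR^N_-\setminus\Omega$. Then $z_\eps\in W^{2,2}(\bR^N_-)$ and, by the Leibniz rule,
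\begin{equation}\label{cutoff}
\int_{\bR^N_-}|D^2z_\eps|^2dx\le\int_\Omega|D^2(u_\eps-u)|^2dx+o(1).
\end{equation}

{\it Step 2: the trace on $W$.} For almost every $\bar x\in W$, the function $u_\eps(\bar x,\cdot)$ belongs to $W^{2,2}(-1,g_\eps(\bar x))$. It vanishes at $g_\eps(\bar x)$, since the extension of $u_\eps$ by zero lies in $W^{1,2}(\bR^N)$. By Taylor's formula,
$$
u_\eps(\bar x,0)+g_\eps(\bar x)\,\partial_\nu u_\eps(\bar x)=-\int_0^{g_\eps(\bar x)}(g_\eps(\bar x)-t)\,\partial_N^2u_\eps(\bar x,t)\,dt .
$$
By the Cauchy--Schwarz inequality, the $L^2(W)$ norm of the right-hand side is at most $\|g_\eps\|_\infty^{3/2}Q_{\Omega_\eps}(u_\eps)^{1/2}\le C\eps^{3\alpha/2}=o(\eps^\alpha)$. Put $w=\zeta\,\partial_\nu u$, extended by zero outside $W$. Since $u(\cdot,0)=0$ and $\zeta\,\partial_\nu u_\eps\to w$ in $L^2(W)$, we obtain
$$
\eps^{-\alpha}z_\eps(\cdot,0)+b(\cdot/\eps)\,w\to0\qquad\hbox{in }L^2(W),\hbox{ hence in }L^1(W).
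$$
Therefore (\ref{average}), applied with $p=b\,e_{-k}$, gives
\begin{equation}\label{pointwise}
\eps^{-\alpha}\,\hat z_\eps(k/\eps+\eta,0)\to-b_k\,\hat w(\eta)\qquad\hbox{for all }k\in\bZ^{N-1},\ \eta\in\bR^{N-1}.
\end{equation}

{\it Step 3: the trace inequality.} We use (\ref{parseval}) and Lemma \ref{square}, and then divide $\bR^{N-1}$ into the cubes $(k+Y)/\eps$:
\begin{align*}
\eps^{3-2\alpha}\int_{\bR^N_-}|D^2z_\eps|^2dx
&\ge\frac32\,\eps^{3-2\alpha}\int_{\bR^{N-1}}|2\pi\xi|^3|\hat z_\eps(\xi,0)|^2d\xi\\
&=\frac32\sum_k\int_{Y/\eps}|2\pi(k+\eps\eta)|^3\,\big|\eps^{-\alpha}\hat z_\eps(k/\eps+\eta,0)\big|^2d\eta .
\end{align*}
By (\ref{pointwise}) and Fatou's lemma on $\bZ^{N-1}\times\bR^{N-1}$, the lower limit of the last expression is at least
$$
\frac32\sum_k|2\pi k|^3|b_k|^2\int_{\bR^{N-1}}|\hat w|^2d\eta=\gamma\int_W\zeta^2|\partial_\nu u|^2d\bar x .
$$
To conclude, we use (\ref{cutoff}) together with $\eps^{3-2\alpha}\le1$, and let $\zeta$ increase to $1$ on $W$. \hfill$\Box$

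\subsection{The upper bound}

\begin{lem}\label{upper}
Let $\alpha\ge3/2$ and let $U$ be as in Lemma \ref{trial}. For every $\varphi\in\cV(\Omega)$ there are $\varphi_\eps\in\cV(\Omega_\eps)$ such that $\varphi_\eps\to\varphi$ in $L^2(\bR^N)$ and
\begin{equation}\label{upperbound}
Q_{\Omega_\eps}(\varphi_\eps)=Q_\Omega(\varphi)+\eps^{2\alpha-3}\,\gamma_U\int_W|\partial_\nu\varphi|^2d\bar x+o(1).
\end{equation}
\end{lem}

{\bf Proof.} For $x\in\overline\Omega$ let
$$
h_\eps(x)=\eps^\alpha U(x/\eps),\qquad \Psi_\eps(x)=(\bar x,\,x_N+h_\eps(x)).
$$
In $\Omega$, the function $h_\eps$ vanishes outside the strip $S_\eps=W\times(-R\eps,0)$. Moreover, $h_\eps(\cdot,0)=g_\eps$ and $|\nabla h_\eps|\le C\eps^{\alpha-1}$. So $J_\eps=D\Psi_\eps$ tends uniformly to the identity matrix and, for small $\eps$, the map $t\mapsto t+h_\eps(\bar x,t)$ increases from $-1$ to $g_\eps(\bar x)$ on $[-1,0]$. Thus $\Psi_\eps$ is a $C^2$ diffeomorphism of $\Omega$ onto $\Omega_\eps$ which, like its inverse, has bounded first and second derivatives for fixed $\eps$. It follows that $\varphi_\eps=\varphi\circ\Psi_\eps^{-1}$ belongs to $\cV(\Omega_\eps)$. Since $\Psi_\eps$ is the identity on $\Omega\setminus S_\eps$, we have $\|\varphi_\eps-\varphi\|_{L^2(\bR^N)}\le C\|\varphi\|_{L^2(S_\eps)}\to0$.

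Differentiating $\varphi=\varphi_\eps\circ\Psi_\eps$ twice, we find
$$
J_\eps^T\,\big((D^2\varphi_\eps)\circ\Psi_\eps\big)\,J_\eps=D^2\varphi-M_\eps,\qquad
M_\eps=\frac{\partial_N\varphi}{1+\partial_Nh_\eps}\,D^2h_\eps .
$$
Hence, by a change of variables,
\begin{equation}\label{change}
\int_{\Omega_\eps}|D^2\varphi_\eps|^2dx=(1+o(1))\int_\Omega|D^2\varphi-M_\eps|^2dx .
\end{equation}
The substitution $x_N=\eps t$ gives
$$
\int_\Omega|M_\eps|^2dx=(1+o(1))\,\eps^{2\alpha-3}\int_{-R}^0\int_W|\partial_N\varphi(\bar x,\eps t)|^2\,|D^2U(\bar x/\eps,t)|^2\,d\bar x\,dt .
$$
Here $D^2U$ is bounded, and $\partial_N\varphi(\cdot,\eps t)\to\partial_\nu\varphi$ in $L^2(W)$ uniformly for $t\in[-R,0]$. By (\ref{average}) with $p=\int_{-R}^0|D^2U(\cdot,t)|^2dt$, the double integral tends to $\gamma_U\int_W|\partial_\nu\varphi|^2d\bar x$. In particular, $M_\eps$ is bounded in $L^2(\Omega)$. As it vanishes outside $S_\eps$, the mixed term in (\ref{change}) is at most $C\|D^2\varphi\|_{L^2(S_\eps)}$ in absolute value, and so tends to $0$. This proves (\ref{upperbound}). \hfill$\Box$

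\subsection{Conclusion}

{\bf Proof of Theorem \ref{main}.} The assertions about $V$ are Lemma \ref{celllemma}. It remains to check conditions (L) and (U) of Proposition \ref{criterion}, with $\mu=0$, $\infty$, $\gamma$ in cases i), ii), iii) respectively. If $u_\eps$ converges to $u$ with bounded energy, weak convergence in $W^{2,2}(\Omega)$ gives
\begin{equation}\label{split}
Q_{\Omega_\eps}(u_\eps)\ge Q_\Omega(u_\eps)=Q_\Omega(u)+Q_\Omega(u_\eps-u)+o(1).
\end{equation}

i) Condition (L) follows from (\ref{split}). Condition (U) follows from Lemma \ref{upper}, because $\eps^{2\alpha-3}\to0$.

ii) The left-hand side of (\ref{lowerbound}) is zero and $\gamma>0$, so $\partial_\nu u=0$. Thus $F_\infty(u)=Q_\Omega(u)$, and (\ref{split}) gives (L). If $F_\infty(\varphi)<\infty$, then $\varphi$ and $\nabla\varphi$ vanish on $W$. The extension of $\varphi$ by zero therefore belongs to $\cV(\Omega_\eps)$ and has energy $F_\infty(\varphi)$, which gives (U).

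iii) Condition (L) follows from (\ref{split}) and Lemma \ref{lower}. Condition (U) follows from Lemmas \ref{trial} and \ref{upper}. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AFL} J.M. Arrieta, F. Ferraresso, P.D. Lamberti, Boundary homogenization for a triharmonic intermediate problem, arXiv:1606.02961.

\bibitem{ALnote} J.M. Arrieta, P.D. Lamberti, Spectral stability results for higher order operators under perturbations of the domain, C. R. Acad. Sci. Paris, Ser. I 351 (2013), 725--730.

\bibitem{AL} J.M. Arrieta, P.D. Lamberti, Higher order elliptic operators on variable domains. Stability results and boundary oscillations for intermediate problems, arXiv:1502.04373; J. Differential Equations 263 (2017), 4222--4266. (Our references are to the arXiv version.)

\bibitem{Bab} I. Babu\v{s}ka, The theory of small changes in the domain of existence in the theory of partial differential equations and its applications, in: Differential Equations and Their Applications (Prague, 1962), Academic Press, New York, 1963, 13--26.

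\bibitem{BFN} D. Bucur, E. Feireisl, \v{S}. Ne\v{c}asov\'a, Boundary behavior of viscous fluids: influence of wall roughness and friction-driven boundary conditions, Arch. Ration. Mech. Anal. 197 (2010), 117--138.

\bibitem{CLS} J. Casado-D\'iaz, M. Luna-Laynez, F.J. Su\'arez-Grau, Asymptotic behavior of a viscous fluid with slip boundary conditions on a slightly rough wall, Math. Models Methods Appl. Sci. 20 (2010), 121--156.

\bibitem{CDG} D. Cioranescu, A. Damlamian, G. Griso, The periodic unfolding method in homogenization, SIAM J. Math. Anal. 40 (2008), 1585--1620.

\bibitem{CD} D. Cioranescu, P. Donato, An Introduction to Homogenization, Oxford University Press, Oxford, 1999.

\bibitem{DM} G. Dal Maso, An Introduction to $\Gamma$-Convergence, Birkh\"auser, Boston, 1993.

\bibitem{Fer} F. Ferraresso, On the spectral instability for weak intermediate triharmonic problems, arXiv:2201.07636.

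\bibitem{FL} F. Ferraresso, P.D. Lamberti, On a Babu\v{s}ka paradox for polyharmonic operators: spectral stability and boundary homogenization for intermediate problems, arXiv:1911.10965.

\bibitem{FLsteklov} F. Ferraresso, P.D. Lamberti, Steklov vs. Steklov: a fourth-order affair related to the Babu\v{s}ka paradox, arXiv:2507.03677.

\bibitem{FeLa} A. Ferrero, P.D. Lamberti, Spectral stability for a class of fourth order Steklov problems under domain perturbations, arXiv:2103.04202.

\bibitem{LM} J.-L. Lions, E. Magenes, Non-Homogeneous Boundary Value Problems and Applications, Vol. I, Springer, Berlin, 1972.

\bibitem{MazNaz} V.G. Maz'ya, S.A. Nazarov, Paradoxes of limit passage in solutions of boundary value problems involving the approximation of smooth domains by polygonal domains, Math. USSR Izvestiya 29 (1987), 511--533.

\bibitem{Vai} G. Vainikko, Regular convergence of operators and the approximate solution of equations (Russian), Mathematical Analysis, Vol. 16, VINITI, Moscow, 1979, 5--53.

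\bibitem{Wel} N. Wellander, The two-scale Fourier transform approach to homogenization; periodic homogenization in Fourier space, Asymptot. Anal. 62 (2009), 1--40.

\end{thebibliography}

\end{document}
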